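\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathcal Q}
\def\II{\operatorname{II}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\re{\operatorname{Re}}
\def\spn{\operatorname{span}}
\def\ri{\mathrm i}
\def\w{\omega}
\def\di{\partial}
\def\sA{\mathsf A}
\def\sj{\mathsf j}
\def\sk{\mathsf k}
\def\sD{\mathsf D}
\def\vx{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title[Austere 4-folds of codimension at least four]{Austere Submanifolds of Dimension Four\\ and Codimension at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Bryant's classification problem for austere 4-folds in every codimension greater than three, with no ruling or genericity assumption. If an austere 4-fold in Euclidean space does not lie in $\R^7$, then it is the real part of an isotropic holomorphic surface or its Gauss map has rank two. The dimension 7 is sharp. We also answer a question of Ionel and Ivey: an austere 4-fold of Type C which is not of Type A or B is a generalized helicoid. The cases left open are those of Type B in $\R^5$, $\R^6$ and $\R^7$.
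\end{abstract}
\maketitle

\section{Introduction}
A submanifold $M\subset\R^n$ is called {\em austere} when each of its shape operators has the same spectrum as its negative. By a theorem of Harvey and Lawson \cite{HL}, this happens exactly when the conormal bundle of $M$ is special Lagrangian. Bryant \cite{B} found all austere 3-folds. In dimension four he determined the possible second fundamental forms, and left open the problem of finding the submanifolds themselves.

Two families of austere 4-folds occur in arbitrarily high codimension. The first consists of the real parts of holomorphic immersions $F$ of complex surfaces into $\C^n$ which are {\em isotropic}, meaning that $\sum dF_a^2=0$. Locally, these are precisely the minimal submanifolds whose induced metric is K\"ahler \cite{DG,DR}; see \cite{APS} for their Weierstrass representation. The second consists of the austere submanifolds with Gauss map of rank two, which were classified by Dajczer and Florit \cite{DF}.

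There are also Bryant's {\em generalized helicoids}, swept out by a hyperplane of the tangent space under a screw motion. The four-dimensional ones which are substantial in $\R^7$ are given by
\[
(x_0,x_1,x_2,x_3)\mapsto (c_0x_0,\;x_1e^{\ri c_1x_0},\;x_2e^{\ri c_2x_0},\;x_3e^{\ri c_3x_0})\in\R\times\C^3,\qquad c_j\neq0.
\]
Write $|\II|$ for the space of quadratic forms $\ip{\II}{\nu}$, where $\nu$ runs over a normal space, and $\delta$ for its dimension, the {\em normal rank}.

\begin{theorem*}[Bryant \cite{B}]
(i) An austere submanifold for which the forms in $|\II|$ have a common linear factor at every point is locally a generalized helicoid.

(ii) For an austere 4-fold, each space $|\II|$ is $O(4)$-conjugate to a subspace of one of the spaces $\Q_A,\Q_B,\Q_C$ described in \S\ref{setup}.
\end{theorem*}

Following Ionel and Ivey, we speak accordingly of Types A, B and C. In \cite{II1} they related Type A to the K\"ahler condition and excluded Type B with $\delta=5$. They also showed that Type C with $\delta=3$ forms at most a finite-dimensional family, and reduces to the helicoids if the parameters of $\Q_C$ are constant. They left open whether there are other examples of this type. In \cite{II2} they treated all three types under the assumption that $M$ is ruled by 2-planes. See \cite{GZ} for a recent survey.

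Our main result needs no such assumption.

\begin{theorem}\label{main}
Let $M^4$ be a connected austere submanifold of $\R^n$, contained in no affine hyperplane. If $n\ge8$, then one of the following holds:
\begin{itemize}
\item[(a)] the universal cover of $M$ is K\"ahler, and is immersed as the real part of an isotropic holomorphic immersion into $\C^n$;
\item[(b)] the Gauss map of $M$ has rank at most two.
\end{itemize}
If $n\le7$, the only further possibilities are:
\begin{itemize}
\item[(c)] $M$ is locally a generalized helicoid in $\R^7$;
\item[(d)] an open subset of $M$ is of Type B, with $\delta=n-4$.
\end{itemize}
\end{theorem}

The helicoids in (c) satisfy neither (a) nor (b), so the bound $n\ge 8$ cannot be lowered. We do not classify case (d). Theorem \ref{main} is assembled from three local results, one for each type.

\begin{theorem}\label{thmA}
If $M$ is of Type A and $\delta\ge2$, then an open subset of $M$ is K\"ahler or has Gauss map of rank two.
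\end{theorem}

\begin{theorem}\label{thmB}
If $M$ is of Type B and $\delta\ge4$, then $M$ is also of Type A.
\end{theorem}

\begin{theorem}\label{thmC}
If $M$ is of Type C, and is nowhere of Type A or B, then $M$ is locally a generalized helicoid in $\R^7$.
\end{theorem}

Theorem \ref{thmA} is essentially Corollary 7 of \cite{II1}. We include a short proof because the rank two alternative is not stated there, and it is needed: the product of a line with the cone over a substantial minimal surface in $S^4$ is not K\"ahler. Theorems \ref{thmB} and \ref{thmC} are the new results.

Both proofs use complex null frames, in the spirit of the Newman--Penrose formalism, and all computations are done by hand. For Type B the frame consists of asymptotic directions, and the integrability conditions turn out to determine inner products of the values of $\II$. For Type C it consists of conjugate directions. This makes $M$ a translation manifold in the sense of Lie, and minimality becomes a functional equation that can be solved.

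Notation is fixed in \S2, the three types occupy \S\S3--5, and Theorem \ref{main} is deduced in \S6.

\section{The second fundamental form}\label{setup}
Since $M$ is minimal, it is real-analytic. The conditions we impose on frames are semi-algebraic, so adapted frames can be chosen analytically on an open dense set. We shrink the domain without comment, and in particular assume that $\delta$ and the type are constant. All tensors, including the inner product $\ip{\,}{}$, are extended complex-linearly, and $|v|^2=\ip v{\bar v}$. The shape operator in direction $\nu$ is $\sA_\nu$. By the Codazzi equation and minimality, $\nabla\II$ is totally symmetric and trace-free.

Write $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$. The two summands commute, each is a copy of the imaginary quaternions, and their unit vectors are the orthogonal complex structures. Multiplication identifies $\Lambda^+\otimes\Lambda^-$ with the trace-free symmetric endomorphisms. For unit vectors $J\in\Lambda^+$ and $K\in\Lambda^-$, Bryant's first two spaces are
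\[
\Q_A=J^\perp\otimes\Lambda^-,\qquad \Q_B=J\otimes\Lambda^-+\Lambda^+\otimes K .
\]
Thus $\Q_A$ consists of the symmetric endomorphisms anticommuting with $J$. The space $\Q_B$ consists of the trace-free forms that restrict to multiples of the metric on both eigenplanes of $JK$. The third space is given in an orthonormal basis $e_0,\dots,e_3$ by
\begin{equation}\label{QC}
\Q_C=\left\{\begin{bmatrix}0&x_1&x_2&x_3\\x_1&0&\lambda_3x_3&\lambda_2x_2\\x_2&\lambda_3x_3&0&\lambda_1x_1\\x_3&\lambda_2x_2&\lambda_1x_1&0\end{bmatrix}\right\},\qquad
\lambda_1\lambda_2\lambda_3+\lambda_1+\lambda_2+\lambda_3=0 .
\end{equation}

\begin{lemma}\label{algC}
If some $\lambda_a=\pm1$, then $\Q_C$ is of Type A. Otherwise, every proper subspace of $\Q_C$ is of Type B.
\end{lemma}
\begin{proof}
For $(a,b,c)$ a cyclic permutation of $(1,2,3)$, let $I_a$ and $K_a$ be the complex structures with $I_ae_0=K_ae_0=e_a$ and $I_ae_b=-K_ae_b=e_c$. The matrix in \eqref{QC} equals
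\[
\tfrac12\sum x_a\bigl[(1-\lambda_a)I_bK_c-(1+\lambda_a)I_cK_b\bigr],
\]
and the relation in \eqref{QC} reads $\prod(1-\lambda_a)=\prod(1+\lambda_a)$. Consider the $3\times3$ matrix of coefficients of the $I_aK_b$. If both products vanish, it has a zero row or column, which gives Type A. If not, a fixed rescaling of its rows makes it skew. A pencil of skew forms on $\R^3$ has a common isotropic plane. So in suitable orthonormal bases the pencil has a $2\times2$ block of zeros, which gives Type B.
\end{proof}

\section{Type A}
\begin{proof}[Proof of Theorem \ref{thmA}]
Let $J,I_1,I_2$ be an orthonormal frame of $\Lambda^+$ with $J$ anticommuting with every shape operator. Write
\[
\sA_\nu=I_1K_1+I_2K_2,\qquad \nabla J=\beta_1I_1+\beta_2I_2,
\]
where $K_a=K_a(\nu)\in\Lambda^-$. Differentiate $\tr(\sA_\nu JK)=0$, where $K\in\Lambda^-$, in the direction $KY$, and sum over $K$ in an orthonormal basis. The terms in $\nabla\II$ define a map from trace-free cubic forms to 1-forms which is equivariant under $\exp\Lambda^-=SU(2)$. These two modules are isotypic of types $S^3\C^2$ and $\C^2$, so the map is zero. Identifying 1-forms with vectors, what remains is
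\begin{equation}\label{Aid}
K_1\beta_1+K_2\beta_2=0\quad\text{for all }\nu.
\end{equation}
If $\nabla J\equiv0$ we are done, so assume $\beta_1\ne0$. Then $\beta_2=-u\beta_1$ for a unique quaternion $u\in\R\oplus\Lambda^-$, and \eqref{Aid} gives $K_1=K_2u$.

Suppose that $u$ is real. Then $|\II|\subset I\otimes\Lambda^-$ for a unit section $I$ of $\Lambda^+$. We may apply \eqref{Aid} to any unit section $J\perp I$, with $I_2=I$ and $K_1=0$. This gives $\ip{\nabla J}I=0$ for all such $J$. Hence $I$ is parallel, and $M$ is K\"ahler.

Suppose that $u$ is not real, and let $K$ be the unit vector along its imaginary part. As $K_2u$ is imaginary, $K_2\perp K$. Therefore $\delta=2$ and $|\II|=(I_1\bar u+I_2)K^\perp$. This space anticommutes with $K$ and is preserved under multiplication by $K$. The only unit vectors of $\Lambda^+$ that anticommute with it are $\pm J$. Now repeat the argument starting from $K$. Either $M$ is K\"ahler on an open set, or $|\II|$ is also preserved under multiplication by $J$. In the second case $J$ and $K$ are commuting complex structures on the plane $|\II|$, so they agree there up to sign. Then every $\sA_\nu$ has its image in the plane $\ker(J\mp K)$, and the Gauss map has rank two.
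\end{proof}

\section{Type B Austere Submanifolds}
Let $E,E^\perp$ be the eigenplanes of $JK$. Choose null vectors $e_0$ and $e_2=\bar e_0$ spanning $E\otimes\C$, and $e_1$ and $e_3=\bar e_1$ spanning $E^\perp\otimes\C$, with $\ip{e_i}{e_{i+2}}=1$. Indices are taken modulo 4, so that conjugation adds 2 to each index. The dual coframe is $\theta^i$. The Type B condition says that
\[
\II(e_i,e_i)=0,\qquad \II(e_i,e_{i+2})=m_i:=(-1)^im
\]
for a real normal vector $m$. Set $p_i=\II(e_i,e_{i+1})$, $p=p_0$ and $q=p_3$. Rotations of $e_0$ and $e_1$ multiply $p$ and $q$ by arbitrary phases. If $p$ is real, the complex structure taking $e_0$ to $e_3$ and $e_2$ to $e_1$ anticommutes with $|\II|$, and similarly for $q$.

To prove Theorem \ref{thmB}, we therefore assume that $\delta\ge4$, that $p,\bar p$ are linearly independent, and that $q,\bar q$ are linearly independent. We will reach a contradiction.

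\subsection*{The structure equations}
Write $\nabla e_i=\rho_ie_i+\w_ie_{i-1}-\w_{i-1}e_{i+1}$, where
\[
\w_i=\ip{\nabla e_i}{e_{i+1}}=A_i\theta^i+B_i\theta^{i+1}+C_i\theta^{i+2}+D_i\theta^{i+3}.
\]
Define operators on 1-forms by $S_i\eta=\eta(e_{i+2})\theta^{i+1}-\eta(e_{i+3})\theta^i$, and put
\begin{align*}
\xi_i&=S_{i-1}\w_i=B_i\theta^i-C_i\theta^{i-1},\qquad
\zeta_i=S_{i+1}\w_i=D_i\theta^{i+2}-A_i\theta^{i+1},\\
\gamma_i&=-S_{i-1}\w_{i-1}-S_{i+1}\w_{i+1}.
\end{align*}
Thus $\gamma_0=\gamma_2=-C_3\theta^0+D_1\theta^1-C_1\theta^2+D_3\theta^3$ is real. Let $t=-\frac12\nabla\II$ and $\sD=-\frac12\nabla^\perp$. Differentiating $\II(e_i,e_i)=0$ gives
\begin{equation}\label{tii}
t(\cdot,e_i,e_i)=\w_ip_{i-1}-\w_{i-1}p_i .
\end{equation}
As $t$ is symmetric and trace-free, this determines all its components:
\begin{align*}
t(\cdot,e_i,e_{i+1})&=\gamma_ip_i+\xi_ip_{i-1}+\zeta_ip_{i+1},&
t(\cdot,e_0,e_2)&=\textstyle\sum(-1)^i(S_i\gamma_i)p_i .
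\end{align*}
Consequently
\begin{equation}\label{Dp}
\begin{aligned}
\sD p_i&=\bigl(\gamma_i-\tfrac12(\rho_i+\rho_{i+1})\bigr)p_i+\xi_ip_{i-1}+\zeta_ip_{i+1}+\w_im_i,\\
\sD m&=\textstyle\sum(-1)^i\bigl(S_i\gamma_i-\tfrac12\w_{i+2}\bigr)p_i .
\end{aligned}
\end{equation}

The integrability conditions involve the following quantities:
\begin{gather*}
g=A_0D_1+B_0C_3,\qquad l=C_0C_3-D_0D_1,\qquad h=B_0D_3-A_0C_1+l,\\
r=C_0D_3+C_1D_0,\qquad \Theta=|m|^2+|p|^2+|q|^2 .
\end{gather*}

\begin{prop}\label{intcond}
At each point there are numbers $X\in\ri\R$ and $Y\in\C$ such that, modulo $q$ and $\bar q$,
\begin{gather}
\bigl[Y-2\ip mp+4(h-l)\bigr]p\equiv\bigl[4g-2\ip pp\bigr]m,\label{S}\\
\bigl[Y+\ip mp\bigr]\bar p\equiv\bigl[4\bar l+\ip m{\bar p}\bigr]p+\bigl[4\bar r-\Theta\bigr]m,\label{N}\\
\bigl[X-2r+\tfrac12\Theta-\tfrac32|p|^2\bigr]p+\bigl[2g+\tfrac12\ip pp\bigr]\bar p+\bigl[2h-\ip mp\bigr]m\equiv0.\label{M}
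\end{gather}
If $m$ vanishes identically and the $p_i$ are independent, then also
\begin{equation}\label{L}
B_0D_3+A_0C_1=C_0C_3+D_0D_1 .
\end{equation}
\end{prop}

\begin{proof}
Consider the tensor
\[
f(Z,U,V,W)=(\nabla_Zt)(U,V,W)-\tfrac12\sum\II(U,\sA_{\II(V,W)}Z),
\]
where the sum is over cyclic permutations of $U,V,W$. It is totally symmetric, being $-\frac12$ times the fourth derivative of the function whose graph over the tangent space is $M$. Its trace is
\begin{equation}\label{trf}
\tr f(Z,W)=-\sum_{j,k}\ip{\II(W,e_{j+2})}{\II(Z,e_{k+2})}\,\II(e_j,e_k).
\end{equation}
Choose the frame so that the $\rho_i$ vanish at the given point. For 1-forms write $\phi\odot\chi=\phi\otimes\chi+\chi\otimes\phi$. Let $G_{ij}$ be the symmetric part of the 2-tensor $\ip{\II(e_i,\cdot)}{\II(e_j,\cdot)}$, and let $\Omega_i$ be the symmetric part of $\nabla\w_i-2\w_i\odot\gamma_{i+1}$. Differentiating \eqref{tii} and using \eqref{Dp}, we get
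\begin{equation}\label{fii}
\begin{aligned}
f(\cdot,\cdot,e_i,e_i)={}&[\Omega_i-G_{i,i+1}+2\w_{i-1}\odot\xi_i]\,p_{i-1}\\
&-[\Omega_{i-1}+G_{i,i-1}+2\w_i\odot\zeta_{i-1}]\,p_i+2(\w_{i-1}\odot\zeta_i)\,p_{i+1}\\
&-2(\w_i\odot\xi_{i-1})\,p_{i+2}+[2\w_i\odot\w_{i-1}-G_{ii}]\,m_i .
\end{aligned}
\end{equation}
Denote frame vectors by their indices. Modulo $q,\bar q$, this gives
\begin{align*}
f_{1100}&\equiv-[\Omega_3(1,1)-\ip mp+4B_0D_3]p+[4B_0C_3-\ip pp]m,\\
f_{0011}&\equiv[\Omega_1(0,0)-\ip mp-4A_0C_1]p-[4A_0D_1-\ip pp]m,\\
f_{0022}&\equiv4C_1C_2\,p-[\Omega_1(0,0)+\ip mp]\bar p+[4C_2D_1-|m|^2]m,\\
f_{1133}&\equiv4D_2D_3\,p+[\Omega_3(1,1)+\ip mp]\bar p-[4C_3D_2-|m|^2]m,\\
f_{1200}&\equiv-[\Omega_3(1,2)+\tfrac12(|p|^2-|m|^2)+2C_0D_3]p+2B_0C_3\,\bar p\\
&\qquad+[2B_0D_3+2C_0C_3-\ip mp]m,\\
f_{0311}&\equiv[\Omega_1(0,3)-\tfrac12(|p|^2-|m|^2)-2C_1D_0]p+2A_0D_1\,\bar p\\
&\qquad-[2D_0D_1+2A_0C_1+\ip mp]m.
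\end{align*}
On the other hand, \eqref{trf} gives
\begin{align*}
2(f_{1133}-f_{0022})&=\tr f(1,3)-\tr f(0,2)\\
&\equiv2\bigl[\ip m{\bar p}p+\ip mp\bar p+(|m|^2-|p|^2-|q|^2)m\bigr],\\
2(f_{1200}+f_{0311})&=\tr f(0,1)\equiv(|m|^2-|q|^2)p-\ip pp\bar p-2\ip mpm .
\end{align*}
Put $Y=\Omega_1(0,0)+\Omega_3(1,1)$ and $X=\Omega_1(0,3)-\Omega_3(1,2)=-\bar X$. Then \eqref{S} is $f_{1100}=f_{0011}$, while \eqref{N} and \eqref{M} are the two trace identities.

If $m=0$, then $\tr f(i,i)=0$ and $\tr G_{01}=0$. Take the trace of \eqref{fii}. The coefficient of $p_3$ for $i=0$ and that of $p_1$ for $i=1$ give
\[
\tr\Omega_0+4\ip{\w_3}{\xi_0}=0=\tr\Omega_0+4\ip{\w_1}{\zeta_0},
\]
and \eqref{L} follows.
\end{proof}

Every identity has a {\em mirror image} under $e_1\leftrightarrow e_3$. This exchanges $p$ with $q$ and $\w_0$ with $-\w_3$, and it fixes $m$, $\Theta$ and $\re r$. We will also use the symmetry $e_0\leftrightarrow e_1$, $e_2\leftrightarrow e_3$, which takes $(p,q,m)$ to $(p,\bar q,-m)$.

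\subsection*{Case B.1: $m$ is not in the span of the $p_i$}
There is at most one linear relation among the $p_i$, and it must involve both $p$ and $q$. After rotating $p$, there is thus a linear functional equal to 1 on $p,\bar p$ and to 0 on $q,\bar q,m$. The coefficients of $m$ in \eqref{S} and \eqref{N} give $2g=\ip pp$ and $4r=\Theta$. Applying the functional to \eqref{M} and taking real parts gives $\re\ip pp=|p|^2$. Then $p$ is real, a contradiction.

\medskip
From now on $m$ lies in the span of the $p_i$, which are then independent. Use subscripts $R,I$ for real and imaginary parts, and rotate the frame so that
\[
m=\mu p_R+\mu'q_R,\qquad \mu,\mu'\in\R .
\]
We substitute $m\equiv\frac\mu2(p+\bar p)$ in Proposition \ref{intcond} and compare coefficients of $p$ and $\bar p$. Define $\sigma$ by $4\re r=\Theta-6\sigma$. Equations \eqref{S} and \eqref{N} give
\begin{equation}\label{hl}
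\begin{gathered}
\mu\,(2g-\ip pp)=0,\qquad 2h=\ip mp+3\sigma\mu,\\
4l=-\ip mp-\tfrac\mu2(4r-\Theta).
\end{gathered}
\end{equation}
Then \eqref{M}, together with the mirror image of its real $p$-component, gives
\begin{equation}\label{gram}
4g+\ip pp=-3\sigma\mu^2,\quad |p|^2=\sigma(2+\mu^2),\quad|q|^2=\sigma(2+\mu'^2).
\end{equation}
In particular $\sigma>0$.

\subsection*{Case B.2: $m=0$}
Here $h=l=0$, $4g=-\ip pp$ and $4\re r=-|p|^2$. Using \eqref{L}, we find that
\[
Z:=C_0C_3=D_0D_1=B_0D_3=A_0C_1 .
\]
It follows that $gC_1D_3=Z(|C_1|^2+|D_1|^2)=rC_3D_1$. If $Z\ne0$, then $|g|=|r|$, so $|\ip pp|\ge|p|^2$. This contradicts the independence of $p,\bar p$. Hence $Z=0$.

Since $r\neq0$, the second symmetry lets us assume that $C_1D_0\ne0$. Then $A_0=C_0=D_3=0$. The mirror image of $A_0C_1=C_0C_3$ is $B_3D_2=D_3D_0$, so $B_3=0$ too. Thus $E$ is totally geodesic, and as $\II$ vanishes on $E$, it is tangent to a ruling by 2-planes. This is excluded by \cite[Theorem 2]{II2}, but here is a direct argument.

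Parametrize $M$ by $\vx(u^1,u^2,s^1,s^2)$, affine in $s$, and fix $u$. Let $X_a(s)$ be the component of $\di\vx/\di u^a$ orthogonal to $E$. Because the $p_i$ are independent, so are the six vectors $X_a$, $\di X_a/\di s^b$. Hence $\vx$ is an immersion for all $s\in\R^2$, and $|X_1\wedge X_2|$ is a proper function of $s$. By analyticity, the extended submanifold again falls under Case B.2. The logarithmic derivative of $|X_1\wedge X_2|$ along $e_0$ is
\[
\ip{\nabla_{e_1}e_0}{e_3}+\ip{\nabla_{e_3}e_0}{e_1}=D_0-C_3 .
\]
At a minimum we get $r=C_1D_0=|C_1|^2$, contradicting $4\re r=-|p|^2$.

\subsection*{Case B.3: $m\ne0$}
By mirror symmetry we may take $\mu\ne0$. Put $a=\sqrt{1+\mu^2}$. By \eqref{hl} and \eqref{gram}, $2g=\ip pp=-\sigma\mu^2$. Therefore
\begin{equation}\label{null}
z:=p_R+\ri p_I/a\quad\text{satisfies}\quad\ip zz=0,\quad|z|^2=2\sigma .
\end{equation}
A prime will denote the mirror image of a quantity. Thus $z'=q_R+\ri q_I/a'$ has $|z'|^2=2\sigma$, and $z'$ is null if $\mu'\ne0$.

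Put $\beta=\w_0$, $\beta'=-\w_3$, $\gamma=\gamma_0$, $\gamma'=\gamma_1$, and
\[
\sj=S_0+S_2,\quad\sk=\ri(S_0-S_2),\quad\sj'=-(S_3+S_1),\quad\sk'=-\ri(S_3-S_1).
\]
These four operators are real orthogonal complex structures on 1-forms. Each primed one commutes with each unprimed one, while $\sj\sk=-\sk\sj$ and $\sj'\sk'=-\sk'\sj'$. We have $\gamma'=-(\sj\beta_R+\sk\beta_I)$. From the definitions,
\begin{gather*}
\ip\beta{(\sj+\ri\sk)\gamma}=-2g,\qquad\ip\beta{(\sj-\ri\sk)\gamma}=-2r,\\
\ri\ip\beta{\sj\sk\gamma}=h,\qquad\ip\beta\gamma=h-2l .
\end{gather*}

Rescale so that $\sigma=1$ at the point under consideration, and set $C=\ip{p_R}{q_R}$ and $\tilde C=\ip{p_I}{q_R}$. Since $p_R,q_R$ are independent and have length at most 1 when $\mu'\neq0$ (in fact exactly 1), we have $|C|<1$ in that case. Now
\begin{gather*}
\ip mp=\mu+\mu'(C+\ri\tilde C),\qquad 2\re r=\mu^2+\mu'^2+\mu\mu'C-1,
\end{gather*}
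and \eqref{hl} gives $h-2l=\ip mp+\ri\mu\,r_I$. In terms of the 1-form
\[
\Sigma=(\mu+\sj)\beta_R-\sk\beta_I,
\]
the four inner products above yield
\begin{equation}\label{Psi}
\begin{gathered}
\ip{\beta_R}\gamma=\mu+\mu'C,\qquad2\ip{\beta_R}{\sj\gamma}=1-\mu'^2-\mu\mu'C,\\
\ip\Sigma\gamma=\mu\mu'C,\qquad 2\ip\Sigma{\sk\gamma}=-3\mu'\tilde C,\\
2\ip\Sigma{\sj\gamma}=\mu(7-\mu'^2)+(3-\mu^2)\mu'C .
\end{gathered}
\end{equation}

The next step is to differentiate \eqref{null}. With $\ri\psi=-\frac12(\rho_0+\rho_1)$, the first line of \eqref{Dp} becomes
\begin{equation}\label{Dpreal}
\sD p=(\gamma+\ri\psi)p+\mu\beta\,p_R+\bigl((\mu'-\sj')\beta\bigr)q_R-(\sk'\beta)\,q_I .
\end{equation}
By the second line, $\sD m\equiv(\sj\gamma-\beta_R)p_R+(\sk\gamma-\beta_I)p_I$ modulo $q,\bar q$. Compare this with the derivative of $m=\mu p_R+\mu'q_R$. Writing $\vartheta=-(\gamma+\mu'\beta'_R)$, we obtain
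\[
\mu\psi=\beta_I+\sk\vartheta,\qquad-\tfrac12d\mu=(\mu-\sj)\vartheta-a^2\beta_R .
\]
Introduce $b=\beta_R+\ri\beta_I/a$ and the operator $P=(\mu-\sj)/a-\ri\sk$. The last two equations and \eqref{Dpreal} combine to give
\begin{equation}\label{Dz}
\sD z\equiv\frac\mu{2a}(P\vartheta)\,\bar z+\frac{a'}2\bigl[(\bar P'b)\,z'+(P'b)\,\bar z'\bigr]\mod z .
\end{equation}
The mirror image of \eqref{Dz} also holds when $\mu'=0$, directly from the mirror image of \eqref{Dpreal}.

We record some properties of $P$. Its transpose is $P^t=(\mu+\sj)/a+\ri\sk$, and $P^tP=PP^t=0$. So $P$ and $P^t$ have isotropic images, which contain no nonzero real or imaginary vector, and $\im P\cap\im\bar P=0$. Also $P$ is injective on real vectors. Finally,
\begin{equation}\label{reals}
\Sigma=a\re(P^tb),\qquad\vartheta'=-a\re(\bar Pb).
\end{equation}
In particular, $\Sigma=0$ if and only if $P^tb=0$.

Let $c=\ip z{\bar z'}/2\sigma$ and $d=\ip z{z'}/2\sigma$. Then $|c|<1$, because $z$ and $z'$ are independent. By \eqref{Dz}, the derivative of $\ip zz=0$ is
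\begin{equation}\label{key}
(\mu/a)\,P\vartheta+a'(d\bar P'+cP')\,b=0 .
\end{equation}
The mirror image of \eqref{key} holds whenever $z'$ is null on an open set.

\medskip
(a) {\bf $cd\ne0$.} The operator $d\bar P'+cP'$ is invertible, since its product with its transpose is $4cd$. Applying $P^t$ to \eqref{key} shows that $\Sigma=0$. Then \eqref{Psi} gives $\mu'^2=7$ and $C=\tilde C=0$. As $\mu'\neq0$, the mirror argument applies, and gives $\Sigma'=0$, $\mu^2=7$ and $\ip{p_R}{q_I}=0$.

Differentiating $|p_R|^2=|q_R|^2$ by means of \eqref{Dpreal} now yields $\gamma+\mu\beta_R=\gamma'+\mu'\beta'_R$. From $\Sigma=\Sigma'=0$ we have $\gamma'=-(\mu+2\sj)\beta_R$ and $\gamma=-(\mu'+2\sj')\beta'_R$. Therefore
\[
(\mu+\sj)\beta_R=(\mu'+\sj')\beta'_R=:\eta .
\]
This gives $8\beta_R=(\mu-\sj)\eta$ and $8\gamma=-(9+\mu'\sj')\eta$, so that
\[
64\,\mu\ip{\beta_R}\gamma=-63|\eta|^2+\mu\mu'\ip{\sj\eta}{\sj'\eta}\le0 .
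\]
But $\mu\ip{\beta_R}\gamma=7$ by \eqref{Psi}, a contradiction.

\medskip
(b) {\bf $cd\equiv0$.} The second symmetry exchanges $c$ and $d$, so we assume $d\equiv0$. Put $\ell=a'P'b$ and $\ell'=aPb'$. Then \eqref{key} and its mirror image read
\begin{equation}\label{key2}
(\mu/a)P\vartheta=-c\,\ell,\qquad(\mu'/a')P'\vartheta'=-\bar c\,\ell',
\end{equation}
the second being valid when $z'$ is null. By \eqref{Dz} and the first of these, the derivative of $\ip z{z'}=0$ is
\begin{equation}\label{cross}
(1-|c|^2)\ell+\tfrac12a'\ip{z'}{z'}\bar P'b+(\mu'c/a')P'\vartheta'+\ell'=0 .
\end{equation}

Suppose that $\mu'\equiv0$. By \eqref{Psi}, both $\vartheta=-\gamma$ and $\Sigma$ are nonzero. Hence $c\ell\ne0$ and $\ell\in\im P$. Thus $P'P^tb=0$, and as $P'+\bar P'$ is invertible, $\bar P'P^tb\ne0$. Applying $P^t$ to \eqref{cross} shows that $z'$ is null at every point. Then \eqref{key2} gives $\ell'=0$, and \eqref{cross} gives $\ell=0$, a contradiction.

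Suppose that $\mu'\ne0$. Then \eqref{key2} and \eqref{cross} give $\ell=-\ell'\in\im P$, and $P'\vartheta'\in\im P$. By \eqref{reals},
\[
P'\vartheta'=-\tfrac a2\bigl(\bar P\ell/a'+PP'\bar b\bigr).
\]
So $\bar P\ell\in\im P\cap\im\bar P=0$. Since also $P^t\ell=0$, and $P^t-\bar P=2\sj/a$, we conclude that $\ell=0$. By \eqref{key2}, $\vartheta=\vartheta'=0$.

The equation $\vartheta'=0$ means that $\Sigma=2\sj\beta_R$. The formula for $\ip\Sigma\gamma$ in \eqref{Psi} now gives $\mu'^2=1$, and by symmetry $\mu^2=1$. The formula for $\ip\Sigma{\sj\gamma}$ then gives $\mu'C=\mu$. This is impossible, since $|C|<1$.

\medskip
This completes the proof of Theorem \ref{thmB}.\qed

\section{Type C Austere Submanifolds}
Assume the hypotheses of Theorem \ref{thmC}. By Lemma \ref{algC}, $|\II|=\Q_C$ and no $\lambda_a$ equals $\pm1$. There are independent normal vectors $N_1,N_2,N_3$ such that $\II$ is the matrix \eqref{QC} with $N_a$ in place of $x_a$. By \cite[Proposition 3]{II1}, a submanifold of Type B or C lies in an affine subspace of dimension $4+\delta$, so $M\subset\R^7$.

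If all the $\lambda_a$ vanish, then Bryant's theorem shows that $M$ is a generalized helicoid. Up to permuting indices there are two other cases, and we exclude both.

\subsection*{Case C.1: $\lambda_1\lambda_2\lambda_3\ne0$}
Choose complex numbers $t_a$ with
\[
t_a^2=\lambda_a/(\lambda_1\lambda_2\lambda_3),\qquad t_1t_2t_3=1/(\lambda_1\lambda_2\lambda_3).
\]
Let $v_1,\dots,v_4$ be the vectors $e_0\pm t_1e_1\pm t_2e_2\pm t_3e_3$ with an even number of minus signs. They are null by \eqref{QC}, and $\II(v_i,v_j)=0$ for $i\neq j$. Any three of the vectors $n_i=\II(v_i,v_i)=4\sum\pm t_aN_a$ are independent. For $i\ne j$, the product $\ip{v_i}{v_j}$ has the form $2(1+t_a^2)$, which is nonzero because no $\lambda_b$ is $\pm1$. Exactly two of the $t_a^2$ are negative, so we may take $v_2=\bar v_1$ and $v_4=\bar v_3$.

For distinct $i,j,k$, the vector $(\nabla_{v_k}\II)(v_i,v_j)$ lies in $\spn(n_i,n_j)$. It is symmetric in $i,j,k$, so it vanishes. This means that $\nabla_{v_k}v_i\in\spn(v_i,v_k)$. Pairing with the null vector $v_i$ shows that $\nabla_{v_k}v_i$ is a multiple of $v_i$. Hence the complexification of $M$ has coordinates $u_i$ with $\di_i\vx$ parallel to $v_i$, and $u_2=\bar u_1$, $u_4=\bar u_3$ on $M$. For $i\neq k$, the vector $\di_i\di_k\vx$ is parallel to both $v_i$ and $v_k$, so it is zero. Thus $M$ is a sum of four null curves. We rescale so that $v_i=\di_i\vx$, a function of $u_i$ alone.

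For distinct $i,j,k$, put
\[
g_{ij}=\ip{v_i}{v_j},\quad a_{ij}=\di_i\log g_{ij},\quad K_{ij}=\di_i\di_j\log g_{ij},\quad y_i^{jk}=a_{ij}-a_{ik}.
\]
As $v_i'$ is not parallel to $v_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pos}
K_{12}>0,\qquad K_{34}>0\qquad\text{on }M .
\end{equation}
Since $g_{ii}=0$, the diagonal entries of the inverse metric are proportional to $w_i=1/\prod_{j\ne i}g_{ij}$. So minimality says that, for some functions $c_i$,
\[
\mathcal R:=\textstyle\sum_iw_i\,(v_i'+c_iv_i)=0 .
\]
Up to a factor, this is the only linear relation among the eight vectors $v_i,v_i'$.

Apply the operator $\di_1\di_2+a_{21}\di_1+a_{12}\di_2$ to $\mathcal R$. The terms in $v_1''$ and $v_2''$ cancel, so the resulting relation is a multiple of $\mathcal R$. After adding $a_{12}a_{21}$, the factor can be read off from the coefficients of $v_3'$, $v_4'$ and $v_1'$ as
\[
y_1^{23}y_2^{13},\qquad y_1^{24}y_2^{14},\qquad\di_2c_1-K_{12},
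\]
respectively. Consequently $\varphi_{ij}:=y_i^{jk}y_j^{ik}$ is independent of $k$, and so depends only on $u_i,u_j$. Moreover,
\begin{equation}\label{C1}
\di_jc_i=K_{ij}+\varphi_{ij},\qquad K_{ik}\,y_j^{ik}+K_{jk}\,y_i^{jk}=0,
\end{equation}
where the second equation is $\di_k\varphi_{ij}=0$. Next, pair $\mathcal R$ with $v_4$, and then differentiate with respect to $u_4$. With sums taken over cyclic permutations of $1,2,3$, this gives
\begin{equation}\label{C2}
\sum g_{23}\,(a_{14}+c_1)=0,\qquad\sum g_{23}\,(2K_{14}+\varphi_{14})=0 .
\end{equation}

Note that $\di_jy_i^{jk}=K_{ij}$. By \eqref{pos} and \eqref{C1}, if one of $K_{13},K_{14},K_{23},K_{24}$ vanishes identically, then they all do. In that event \eqref{C1} gives $y_4^{12}=0$, so that $\varphi_{14}=\varphi_{24}=0$, and $\varphi_{34}=|y_3^{41}|^2$ on $M$. Then \eqref{C2} gives $2K_{34}+\varphi_{34}=0$, contrary to \eqref{pos}.

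So we may assume that all $K_{ij}$ and $y_i^{jk}$ are nonzero. By \eqref{C1}, the six ratios $\varphi_{ij}/K_{ij}$ are equal. Their common value depends only on $u_1,u_2$, and also only on $u_3,u_4$, so it is a constant $-\kappa\ne0$. From
\[
\di_2y_1^{23}=\di_1y_2^{13}=K_{12}=-y_1^{23}y_2^{13}/\kappa
\]
we get $\di_1\di_2\log K_{12}=-2K_{12}/\kappa$. This is Liouville's equation, so after reparametrizing $u_1$ and $u_2$ we have $K_{12}=\kappa/(u_1-u_2)^2$. Hence
\[
y_1^{23}=\frac\kappa{u_1-u_2}-\frac\kappa{u_1-U(u_1,u_3)},\qquad y_2^{13}=\frac\kappa{u_2-u_1}-\frac\kappa{u_2-\tilde U(u_2,u_3)} .
\]
The equation $\varphi_{12}=-\kappa K_{12}$ forces $U=\tilde U$. This is then a function of $u_3$ alone, nonconstant since $K_{13}\neq0$, and we take it as the coordinate $u_3$. We normalize $u_4$ in the same way. The identities $y_i^{jk}y_j^{ik}=-\kappa K_{ij}$ then give $y_i^{jk}=\kappa/(u_i-u_j)-\kappa/(u_i-u_k)$ for all indices. Therefore
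\[
g_{ij}=\varepsilon_{ij}\,s_i(u_i)\,s_j(u_j)\,(u_i-u_j)^\kappa\qquad(i<j)
\]
for some nonzero constants $\varepsilon_{ij}=\varepsilon_{ji}$ and functions $s_i$.

The second equation in \eqref{C2} becomes $(2\kappa-\kappa^2)\sum g_{23}/(u_1-u_4)^2=0$. Its dependence on $u_4$ shows that $\kappa=2$. By \eqref{C1}, $c_i+\sum_{j\ne i}2/(u_i-u_j)$ depends only on $u_i$. So the first equation in \eqref{C2} takes the form
\[
\sum\varepsilon_{23}(u_2-u_3)^2\left[F_1(u_1)-\frac2{s_1(u_1)}\left(\frac1{u_1-u_2}+\frac1{u_1-u_3}\right)\right]=0
\]
for some functions $F_i$. Two choices of $(u_2,u_3)$ show that $F_1$ and $s_1$ are rational. For generic $u_2$, the residue at $u_1=u_2$ then gives $\varepsilon_{23}/s_1(u_2)=\varepsilon_{13}/s_2(u_2)$. The same holds with 4 in place of 3. Thus $\varepsilon_{13}\varepsilon_{24}=\varepsilon_{14}\varepsilon_{23}$, and by symmetry both equal $\varepsilon_{12}\varepsilon_{34}$.

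The determinant of $(g_{ij})$ is a homogeneous polynomial in $g_{12}g_{34}$, $g_{13}g_{24}$ and $g_{14}g_{23}$. It is therefore a multiple of $\det\bigl((u_i-u_j)^2\bigr)$, which is zero because this matrix has rank three. So the metric is degenerate, a contradiction.

\subsection*{Case C.2: $\lambda_1=0$ and $\lambda_2=-\lambda_3=\lambda\ne0$}
Put $Z=e_2-\ri e_3$, $W=e_1-\ri\lambda e_0$ and $E=\spn(Z,\bar Z)$. In the basis $Z,W,\bar Z,\bar W$, the only nonzero components of $\II$ are the three independent vectors
\[
n=\II(Z,W),\qquad\bar n=\II(\bar Z,\bar W),\qquad s=\II(W,W)=-\II(\bar W,\bar W).
\]
Here $s$ is imaginary, and $\ip WW=1-\lambda^2$ is real and nonzero.

Use superscripts for components in this basis, and let $\phi=(\nabla Z)^W$, $\chi=(\nabla Z)^{\bar W}$ and $\pi=(\nabla W)^{\bar W}$. Since $Z$ is null, $(\nabla Z)^{\bar Z}=0$. With $T=-\nabla\II$,
\begin{align*}
T(\cdot,Z,Z)&=2\phi\,n,& T(\cdot,Z,\bar Z)&=\bar\chi\,n+\chi\,\bar n,\\
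T(\cdot,Z,\bar W)&=\bar\pi\,n-\chi\,s,& T(\cdot,W,\bar W)&=(\nabla\bar W)^Zn+(\nabla W)^{\bar Z}\bar n+(\bar\pi-\pi)s .
\end{align*}
Moreover, $(\nabla W)^{\bar Z}$ is a nonzero multiple of $\ip WW\phi+|W|^2\chi$. We impose the symmetry of $T$ on four triples in turn:
\begin{itemize}
\item $(Z,Z,\bar Z)$ gives $\chi(Z)=0$ and $2\phi(\bar Z)=\bar\chi(Z)$;
\item $(Z,\bar Z,\bar W)$ gives $\chi(\bar Z)=\chi(\bar W)=0$ and $\pi(Z)=\chi(W)$;
\item $(Z,W,\bar W)$ gives $\phi(Z)=0$ and $\pi(\bar Z)=\pi(\bar W)=0$;
\item $(Z,Z,\bar W)$ gives $\phi(\bar W)=0$.
\end{itemize}
So $\phi$ and $\chi$ vanish on $Z,\bar Z,\bar W$. It follows that $H=\spn(Z,W)$ is closed under brackets and is preserved by Euclidean differentiation along $\bar H$. It also follows that the Euclidean derivative of $Z$ along $Z$ is a multiple of $Z$. Thus $H$ defines a complex structure, for which $\vx$ is pluriharmonic. In suitable holomorphic coordinates,
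\[
\vx=F+\bar F,\qquad F=f(w)+\zeta g(w),\qquad\ip gg=\ip g{f'}=0,
\]
with $g$ parallel to $Z$.

Up to a factor, $W=F_w-\varepsilon g$, where $\varepsilon=\ip{F_w}{\bar g}/|g|^2$ is affine in $\zeta$. Put
\[
Q=\ip{F_w}{F_w},\qquad V=(F_{ww}-2\varepsilon g')/Q .
\]
The normal part of $V$ is $s/(1-\lambda^2)$, so $V+\bar V$ is tangent to $M$.

Fix $w$ and work modulo $E$. Let $\Pi=\spn(f',g')$, and write $V=V_1+V_2+v\xi$, where $V_1\in\Pi$, $V_2\in\bar\Pi$, and $\xi$ is a real vector complementary to $\Pi\oplus\bar\Pi$. Here $v\ne0$, since $\delta=3$. As $V$ is holomorphic in $\zeta$, the tangency condition can be polarized: for independent $\zeta,\tilde\zeta$,
\[
v(\zeta)+\overline{v(\tilde\zeta)}=0,\qquad V_1(\zeta)+\overline{V_2(\tilde\zeta)}\in\C\,(f'+\zeta g').
\]
Hence $v$ and $V_2$ are independent of $\zeta$, and
\begin{equation}\label{Phi}
F_{ww}-2\varepsilon g'\equiv Q\,\Phi+\kappa F_w\mod E
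\end{equation}
for a function $\kappa$ and an imaginary vector $\Phi\perp E$ independent of $\zeta$. The left side is affine in $\zeta$. Therefore $Q=Q_0+Q_1\zeta$, with $\ip{g'}{g'}=0$ and $Q_1=2\ip{f'}{g'}$, and $\kappa$ is independent of $\zeta$.

Pairing with $g$ shows that the difference of the two sides of \eqref{Phi} has $\bar g$-component $-Q_1\bar g/2|g|^2$. So, modulo the holomorphic bundle $\spn(g,g',f')$,
\[
Q_1f''-Q_0g''\equiv-Q_1^2\,\bar g/2|g|^2 .
\]
Differentiating with respect to $\bar w$ gives $Q_1=0$, because $\bar g,\bar g'$ are independent modulo this bundle.

Now \eqref{Phi} shows that $\Lambda=\spn(g,g')$ is a constant isotropic plane. It is orthogonal to $f'$ and, by pairing \eqref{Phi} with $g'$, to $\Phi$. We may normalize so that $Q_0=1$ and $g=g_1+G(w)g_2$, where $g_1,g_2$ is a unitary basis of $\Lambda$. Let $y$ be the component of $f'$ in $(\Lambda\oplus\bar\Lambda)^\perp$. It is holomorphic, and $y,\bar y$ are independent. Equation \eqref{Phi} gives
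\[
y'=\Phi+\kappa y,\qquad\kappa=\di_w\log\rho,\qquad\rho=|G'|^2/(1+|G|^2)^2 .
\]
Since $\kappa_{\bar w}=-2\rho$, we obtain $\Phi_{\bar w}=2\rho y$ and $\Phi_{w\bar w}=2\rho(2\kappa y+\Phi)$. Both $\Phi$ and $\Phi_{w\bar w}$ are imaginary, so $\kappa y$ is imaginary. This forces $\kappa\equiv0$, contradicting $\kappa_{\bar w}=-2\rho\neq0$.

\medskip
This completes the proof of Theorem \ref{thmC}.\qed

\section{The Classification}
\begin{proof}[Proof of Theorem \ref{main}]
Choose an open set on which $\delta$ is constant, and on which each of the three types holds either everywhere or nowhere. If $\delta\le1$, then Type B holds.

Suppose that this set is of Type A with $\delta\ge2$, and apply Theorem \ref{thmA}. If the Gauss map has rank two on an open set, analyticity gives (b). Otherwise an open set is K\"ahler. For an analytic metric the local and restricted holonomy groups agree \cite[II.10]{KN}, so the universal cover of $M$ is K\"ahler. A minimal isometric immersion of a K\"ahler manifold into $\R^n$ is pluriharmonic \cite{DR}. On the universal cover it is therefore the real part of an isotropic holomorphic immersion \cite{DG}, which is (a).

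In all other cases the set is of Type B or C. By \cite[Proposition 3]{II1} and analyticity, $n=4+\delta$. For Type B, Theorem \ref{thmB} gives $\delta\le3$, which is (d). If the set is not of Type B, Theorem \ref{thmC} gives (c).
\end{proof}

What remains of Bryant's problem in dimension four is thus case (d): hypersurfaces in $\R^5$, and submanifolds of Type B in $\R^6$ and $\R^7$. This case does contain examples outside (a) and (b), such as the non-orthogonal products of two helicoids found in \cite{II2}. Proposition \ref{intcond} is still valid there. But when $\delta\le3$ the vectors $p,\bar p$ may be dependent modulo $q,\bar q$, and we can no longer derive the relations \eqref{gram} on which our proof rests.

\begin{thebibliography}{99}
\bibitem{APS} C. Arezzo, G. P. Pirola and M. Solci, {\em The Weierstrass representation for pluriminimal submanifolds}, Hokkaido Math. J. {\bf 33} (2004), 357--367.
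\bibitem{B} R. L. Bryant, {\em Some remarks on the geometry of austere manifolds}, Bol. Soc. Brasil. Mat. (N.S.) {\bf 21} (1991), 133--157.
\bibitem{DF} M. Dajczer and L. A. Florit, {\em A class of austere submanifolds}, Illinois J. Math. {\bf 45} (2001), 735--755.
\bibitem{DG} M. Dajczer and D. Gromoll, {\em Real Kaehler submanifolds and uniqueness of the Gauss map}, J. Differential Geom. {\bf 22} (1985), 13--28.
\bibitem{DR} M. Dajczer and L. Rodr\'{\i}guez, {\em Rigidity of real Kaehler submanifolds}, Duke Math. J. {\bf 53} (1986), 211--220.
\bibitem{GZ} J. Q. Ge and Y. Zhou, {\em Recent progress on austere submanifolds}, arXiv:2412.09339.
\bibitem{HL} R. Harvey and H. B. Lawson, {\em Calibrated geometries}, Acta Math. {\bf 148} (1982), 47--157.
\bibitem{II1} M. Ionel and T. Ivey, {\em Austere submanifolds of dimension four: examples and maximal types}, Illinois J. Math. {\bf 54} (2010), 713--746; numbering as in arXiv:0906.4477.
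\bibitem{II2} M. Ionel and T. Ivey, {\em Ruled austere submanifolds of dimension four}, Differential Geom. Appl. {\bf 30} (2012), 588--603; numbering as in arXiv:1011.4961.
\bibitem{KN} S. Kobayashi and K. Nomizu, {\em Foundations of Differential Geometry}, Vol. I, Interscience, 1963.
\end{thebibliography}
\end{document}
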